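\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfchi}{\boldsymbol{\chi}}
\DeclareMathOperator*{\avg}{avg}

\title{Sample spaces for three-wise independent biased bits}
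\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the smallest probability space carrying $n$ three-wise independent bits with a prescribed mean $\mu$. At least $2n$ points are needed, and $O(n)$ points suffice when $\mu=1/2$. For other means the standard constructions come from non-binary linear codes, and the solution of the cap set problem shows that they require $n^{1+c}$ points for some $c>0$. We prove that this loss can be avoided. For every $\mu$ whose denominator is a prime power, there are $n$ exactly three-wise independent bits of mean $\mu$ on a space with $n\exp(O(\sqrt{\log n}))$ points, and on a uniform space with $n^{1+o(1)}$ points. This determines the exponent of the problem for all these means, including $1/3$ and every dyadic rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random variables $X_1,\dots,X_n$ on a finite probability space $\Omega$ are \textit{$k$-wise independent} if any $k$ of them are independent. We call them \textit{bits of mean $\mu$} if they take values in $\{0,1\}$ and
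\[
\PP(X_1=1)=\dots=\PP(X_n=1)=\mu,
\]
where $0<\mu<1$. The least size of a space carrying $n$ such variables is denoted by $N_k(n,\mu)$, or by $U_k(n,\mu)$ if all points of $\Omega$ must have the same probability. For fixed $k$, the order of growth of these numbers is classical when $\mu=1/2$. For biased bits there is a polynomial gap between the known bounds, starting at $k=3$. In this paper we close the gap in the exponent for $k=3$, for every $\mu$ whose denominator is a prime power. We first recall the known bounds, and then state the results and explain the construction.

\subsection{Limited independence and linear codes}

The basic lower bound is
\begin{equation}\label{eq:classical}
N_k(n,\mu)\geq c_k\,n^{\lfloor k/2\rfloor}.
\end{equation}
It goes back to the bound of C.~R.~Rao for orthogonal arrays in \cite{Rao47}, and it entered the theory of derandomization through B.~Chor et al.\ in \cite{CGH+85} and N.~Alon, L.~Babai, and A.~Itai in \cite{ABI86}. It is a rank bound. A sample space writes the form $\E\,(y_0+X_1y_1+\dots+X_ny_n)^k$ as a combination of $|\Omega|$ powers of linear forms, so $|\Omega|$ is at least the rank of the middle moment matrix of this form. Binary BCH codes show that \eqref{eq:classical} has the right order when $\mu=1/2$ (see \cite{ABI86}).

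For arbitrary means, D.~Koller and N.~Megiddo obtained spaces of size $O(n^k)$ in \cite{KM94}. H.~Karloff and Y.~Mansour proved in \cite{KM97} that this order is necessary when the means are allowed to vary, for instance when $\mu=k/n$. This leaves the question of whether the exponent in \eqref{eq:classical} is correct for a fixed $\mu\neq 1/2$.

If the denominator of $\mu$ is a prime power $q$, the usual method is to take $k$-wise independent linear forms over $\F_q$ and to apply to each of them the indicator function of a set of $\mu q$ elements. This gives linear size for $k=2$. For $k=3$ it requires a \textit{cap}, that is, a set with no three points on a line. Products of affine elliptic quadrics give $U_3(n,\mu)=O(n^{3/2})$, and better caps give some improvement for particular values of $q$. For instance, the caps constructed by Y.~Edel in \cite{Ede04} give $U_3(n,1/3)=O(n^{1.38})$.

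No choice of caps can bring the exponent down to $1$. This follows from the polynomial method of E.~Croot, V.~F.~Lev, and P.~P.~Pach \cite{CLP17} and of J.~S.~Ellenberg and D.~Gijswijt \cite{EG17}. Over $\F_3$ the resulting exponent is always larger than $1.08$, and there is a similar barrier for every non-binary additive code (see Proposition~\ref{prop:barrier}). We know of no earlier construction of size $n^{1+o(1)}$ for any fixed mean other than $1/2$.

\subsection{Three-wise independent biased bits}

Our main result is the following (see Theorem~\ref{thm:main}).

\begin{thm*}
Let $\mu\in(0,1)$ be a rational number whose denominator is a prime power. Then there is a constant $C$ such that, for every $n\geq 3$,
\[
2n\leq N_3(n,\mu)\leq n\exp\bigl(C\sqrt{\log n}\bigr).
\]
Moreover, $U_3(n,\mu)=n^{1+o(1)}$.
\end{thm*}

The independence is exact. The bound $n\exp(C\sqrt{\log n})$ also holds for bits with different means, taken from a fixed finite set of such numbers (see Corollary~\ref{cor:several}). We do not determine whether the subpolynomial factor is necessary, and we do not treat other denominators or $k\geq4$.

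In Section~\ref{sec:prelim} we recall the lower bounds and the facts we need about Galois rings. Our bits have the form
\[
X_a=\phi(u+a\cdot x),\qquad a\in A\subseteq R^r,
\]
where $R$ is a Galois ring, $u\in R$ and $x\in R^r$ are uniform, and $\phi\colon R\to\{0,1\}$ is a random function. For suitable $\phi$, three of these bits can be correlated only if their indices are collinear, and then the correlation depends only on the ratio in which one index divides the other two. A cap avoids all ratios. We choose $\phi$ so that the correlation vanishes for all but a bounded number of ratios, and only these have to be avoided.

The cancellation comes from an inequality proved in Section~\ref{sec:templates}. If a Boolean function is the OR of two independent bits with the same mean, then the third moments of its two centered marginals add up to more than its own centered third moment. In Section~\ref{sec:balanced} we turn such a function into a random function on $R$. By symmetry, the correlations at all the unwanted ratios are multiples of a single number, and the inequality allows us to make this number zero. In Section~\ref{sec:size} we avoid the remaining ratios with the sphere construction of F.~A.~Behrend \cite{Beh46}, and we complete the proof.

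\section{Preliminaries}\label{sec:prelim}

In Section~\ref{sec:lower} we prove the lower bound of the main theorem and make precise the barrier for linear constructions. Section~\ref{sec:rings} introduces the rings on which our construction takes place. Throughout the paper, $p$ is a prime, $\e(x)=\exp(2\pi i x)$, and $\avg$ is the uniform average over a finite set.

\subsection{Moments and lower bounds}\label{sec:lower}

The products of the functions $x_i-\mu_i$ span all functions on a Boolean cube. Hence $\{0,1\}$-valued variables $X_1,\dots,X_n$ are three-wise independent with means $\mu_1,\dots,\mu_n$ if and only if
\begin{equation}\label{eq:moments}
\E\prod_{i\in I}(X_i-\mu_i)=0\qquad\text{whenever } 1\leq|I|\leq3.
\end{equation}
The following is the case $k=3$ of the classical bound.

\begin{prop}\label{prop:lower}
For every $n\geq3$ and $\mu\in(0,1)$, we have $N_3(n,\mu)\geq2n$.
\end{prop}

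\begin{proof}
Condition on either value of $X_1$. The variables $X_2,\dots,X_n$ remain pairwise independent with mean $\mu$, so $1,X_2-\mu,\dots,X_n-\mu$ are nonzero and orthogonal. Each of the two events therefore contains at least $n$ points.
\end{proof}

A family of triples $(x_i,y_i,z_i)$, $i=1,\dots,n$, in an abelian group is a \textit{tricolored sum-free set} if $x_i+y_j+z_k=0$ holds exactly when $i=j=k$. By \cite[Theorem A]{BCC+17}, there is $c_p\in(0,1)$ such that every such family in $\F_p^r$ satisfies $n\leq3p^{(1-c_p)r}$. The next consequence is included only for comparison.

\begin{prop}\label{prop:barrier}
Let $p^a\geq3$, and let $L_1,\dots,L_n\colon\F_p^r\to\F_p^a$, with $n\geq 3$, be surjective linear maps which are three-wise independent for the uniform measure. Then
\[
p^r\geq(n/3)^{1/(1-c_p)}.
\]
\end{prop}

\begin{proof}
Since $p^a\geq3$, there are nonzero linear forms $f_1,f_2,f_3$ on $\F_p^a$ with sum zero. By independence, $f_1L_i+f_2L_j+f_3L_k=0$ only if $i=j=k$. So the triples $(f_1L_i,f_2L_i,f_3L_i)$ form a tricolored sum-free set in the dual of $\F_p^r$.
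\end{proof}

\subsection{Galois rings}\label{sec:rings}

Let $s$ be an odd positive integer and let $q=p^s$. Choose a monic integer polynomial of degree $s$ which is irreducible modulo $p$. It has a real root $\vartheta$, and we set
\[
\cO=\Z[\vartheta]\subset\RR.
\]
This ring has the $\Z$-basis $1,\vartheta,\dots,\vartheta^{s-1}$, and $\cO/p\cO=\F_q$. For an integer $h\geq2$, let
\[
R=R_h=\cO/p^h\cO,\qquad S=p^{h-1}R.
\]
The units of $R$ are the elements outside $pR$, and its ideals are the sets $p^jR$. In particular, $S$ has $q$ elements and is contained in every nonzero ideal. A bar always denotes reduction modulo $p$.

Let $c\colon R\to\Z/p^h\Z$ be the coefficient of $1$ in the above basis, and let $\psi(u)=\e(c(u)/p^h)$. The character $\psi$ is nontrivial on $S$, hence on every nonzero ideal. Therefore, for $\lambda\in R$,
\begin{equation}\label{eq:orth}
\avg_{y\in R}\psi(\lambda y)=\mathbf 1[\lambda=0],\qquad
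\avg_{y\in S}\psi(\lambda y)=\mathbf 1[\lambda\in pR].
\end{equation}
In particular, the maps $y\mapsto\psi(\lambda y)$ are all the additive characters of $R$.

We also need a subspace of the residue field with no unexpected multiplicative relations. Such subspaces are known as \textit{Sidon spaces} (see \cite{BSZ17,RRT18}). We include the standard argument.

\begin{lem}\label{lem:sidon}
Let $s>2^{2d+1}$. There is an $\F_p$-subspace $W\subseteq\F_q$ of dimension $2d$ such that
\[
\dim_{\F_p}\{w\in W:\tau w\in W\}\leq1
\]
for every $\tau\in\F_q\setminus\F_p$.
\end{lem}

\begin{proof}
Let $W$ be spanned by the elements $\bar\vartheta^{\,2^i}$, for $i=1,\dots,2d$. The sums $2^i+2^j$ with $i\leq j$ are distinct and smaller than $s$. So the multiplication map $\operatorname{Sym}^2W\to\F_q$ is injective. Suppose that $x,y\in W$ are linearly independent and that $\tau x,\tau y\in W$. Then $x\cdot(\tau y)=y\cdot(\tau x)$ holds in the polynomial ring $\operatorname{Sym}W$. By unique factorization, $\tau x$ is an $\F_p$-multiple of $x$, and hence $\tau\in\F_p$.
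\end{proof}

\section{Third moments of Boolean functions}\label{sec:templates}

From now until Section~\ref{sec:upper}, we fix $\mu\in(0,1/2)$ whose denominator is a power of $p$. The centered third moment of a bit of mean $\mu$ is
\[
\kappa=\mu(1-\mu)(1-2\mu)>0.
\]
In Section~\ref{sec:triples} we split this moment according to triples of Fourier coefficients, and we define the random Boolean functions, called templates, from which the construction starts. Their existence is proved in Section~\ref{sec:existence}. Nothing in this section depends on $n$.

\subsection{Triples of Fourier coefficients}\label{sec:triples}

Let $V=V_1\oplus V_2$, where $V_1=V_2=\F_p^d$. For $f\colon V\to\RR$ and $\chi\in V$, we write
\[
\hat f(\chi)=\avg_{v\in V}f(v)\,\e(-\chi\cdot v/p).
\]
Let $\Delta$ be the set of triples $\bfchi=(\chi_1,\chi_2,\chi_3)$ of nonzero vectors of $V$ with sum zero, and let
\[
b_f(\bfchi)=\hat f(\chi_1)\hat f(\chi_2)\hat f(\chi_3).
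\]
We denote by $\mathcal B$ the set of functions $V\to\{0,1\}$ with average exactly $\mu$. It is nonempty for large $d$, and
\begin{equation}\label{eq:total}
\sum_{\bfchi\in\Delta}b_f(\bfchi)=\avg\,(f-\mu)^3=\kappa\qquad\text{for every } f\in\mathcal B.
\end{equation}

A triple in $\Delta$ is \textit{degenerate} if it spans a line. It is \textit{pure} if its three vectors all lie in $V_1$ or all lie in $V_2$. We set
\[
\delta(f)=\bigl(b_f(\bfchi)\bigr)_{\bfchi\text{ degenerate}},\qquad
\Pi(f)=\sum_{\bfchi\text{ pure}}b_f(\bfchi).
\]
Let $f_1(v_1)=\avg_{v_2}f(v_1,v_2)-\avg f$ and $f_2(v_2)=\avg_{v_1}f(v_1,v_2)-\avg f$ be the centered marginals of $f$. Then
\begin{equation}\label{eq:marginals}
\Pi(f)=\avg f_1^3+\avg f_2^3.
\end{equation}

\begin{defn}\label{def:template}
A \textit{template} is a random function $\Phi\in\mathcal B$ such that
\[
\E\,\delta(\Phi)=0,\qquad \E\,\Pi(\Phi)>\kappa.
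\]
\end{defn}

If $p=2$ there are no degenerate triples, and the first condition is empty.

\begin{lem}\label{lem:continuity}
Let $f,g\colon V\to[0,1]$. Then $|\Pi(f)|\leq2$, and
\[
\|\delta(f)-\delta(g)\|_1\leq3p\max_{\chi\neq0}|\hat f(\chi)-\hat g(\chi)|,\qquad
|\Pi(f)-\Pi(g)|\leq12\avg|f-g|.
\]
\end{lem}

\begin{proof}
The degenerate triples are the triples $(\chi,a\chi,-(1+a)\chi)$ with $\chi\neq0$ and $a\in\F_p\setminus\{0,-1\}$. Fix $a$ and replace the three factors of $b_f$ by those of $b_g$ one at a time. In each of the three resulting sums over $\chi$, bound the difference by its maximum. The sum of the absolute values of the products of the other two factors is at most $1$, by the Cauchy--Schwarz inequality and Parseval's identity. This proves the bound for $\delta$. The bounds for $\Pi$ follow from \eqref{eq:marginals}, since $|f_j|,|g_j|\leq1$ and $\avg|f_j-g_j|\leq2\avg|f-g|$.
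\end{proof}

\subsection{Existence of templates}\label{sec:existence}

In this subsection, $o(1)$ denotes a quantity tending to zero as $d\to\infty$, uniformly in the functions involved.

\begin{lem}\label{lem:rounding}
Let $U$ be $\F_p^d$ or $V$, and let $P\colon U\to[0,1]$. There is $f\colon U\to\{0,1\}$ such that $\max_\chi|\hat f(\chi)-\hat P(\chi)|=o(1)$. If $U=V$ and $\avg P=\mu$, then for large $d$ we can take $f\in\mathcal B$.
\end{lem}

\begin{proof}
Choose the values $f(v)$ independently, with means $P(v)$. By Hoeffding's inequality, a given Fourier coefficient of $f-P$ exceeds $|U|^{-1/3}$ in absolute value with probability at most $4\exp(-c'|U|^{1/3})$, for an absolute constant $c'>0$. A union bound gives the first statement. In the second, the average of $f$ is $\mu+o(1)$, and $\mu|V|$ is an integer. So we reach $\mathcal B$ by changing a fraction $o(1)$ of the values, which changes every Fourier coefficient by $o(1)$.
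\end{proof}

The next lemma contains the inequality on which the whole construction rests.

\begin{lem}\label{lem:excess}
Let $z=\sqrt{1-\mu}$. For large $d$ there is $\Phi_0\in\mathcal B$ such that
\[
\|\delta(\Phi_0)\|_1=o(1),\qquad
\Pi(\Phi_0)=\kappa+z^2(1-z)^2(1+2z-2z^2)+o(1).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:rounding} to the constant function $z$ on $\F_p^d$. We get a set $Y$ of density $\alpha=z+o(1)$ such that all nontrivial Fourier coefficients of $\mathbf 1_Y$ are $o(1)$. Let
\[
f(v_1,v_2)=1-\mathbf 1_Y(v_1)\mathbf 1_Y(v_2).
\]
Its nontrivial Fourier coefficients are $o(1)$. Comparing $f$ with a constant in Lemma~\ref{lem:continuity}, we get $\|\delta(f)\|_1=o(1)$. Both centered marginals of $f$ equal $-\alpha(\mathbf 1_Y-\alpha)$, so
\[
\Pi(f)=2\alpha^4(1-\alpha)(2\alpha-1).
\]
On the other hand, $\kappa=z^2(1-z^2)(2z^2-1)$, and
\[
2z^4(1-z)(2z-1)-z^2(1-z^2)(2z^2-1)=z^2(1-z)^2(1+2z-2z^2).
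\]
Finally, $\avg f=1-\alpha^2=\mu+o(1)$. We obtain $\Phi_0\in\mathcal B$ by changing a fraction $o(1)$ of the values of $f$, and we conclude by Lemma~\ref{lem:continuity}.
\end{proof}

\begin{prop}\label{prop:template}
A template exists for every sufficiently large $d$.
\end{prop}

\begin{proof}
The number $z^2(1-z)^2(1+2z-2z^2)$ is positive. So for $p=2$ the function $\Phi_0$ is already a template. Let $p$ be odd. We will cancel $\delta(\Phi_0)$ by a correction of small probability.

For a one-dimensional subspace $Z\subset V$, let $\mathcal P_Z$ be the set of real functions $g$ with $|g|\leq\mu$ whose Fourier transform is supported on $Z\setminus\{0\}$. Let $\mathcal E_Z$ be the real span of $\delta(\mathcal P_Z)$. Since $\delta(-g)=-\delta(g)$, the convex hull of $\delta(\mathcal P_Z)$ contains an $\ell^1$-ball of $\mathcal E_Z$ centered at $0$, of some radius $\rho>0$. The elements of $\mathcal P_Z$ are functions of a single linear form, so $\rho$ can be chosen to depend only on $p$ and $\mu$.

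The spaces $\mathcal E_Z$ are supported on disjoint sets of triples. Let $\mathcal E$ be their direct sum and let $\mathcal U$ be its closed unit $\ell^1$-ball. Then the convex hull of $\bigcup_Z\delta(\mathcal P_Z)$ contains $\rho\,\mathcal U$. Moreover, $\delta(f)\in\mathcal E$ for every real function $f$, because the part of $f$ with frequencies in $Z\setminus\{0\}$ is a real multiple of an element of $\mathcal P_Z$.

Let $\mathcal C\subset\mathcal E$ be the convex hull of $\delta(\mathcal B)$. For $g\in\mathcal P_Z$, the function $\mu+g$ takes values in $[0,1]$ and has average $\mu$. By Lemmas~\ref{lem:rounding} and~\ref{lem:continuity}, the vector $\delta(g)=\delta(\mu+g)$ is within $o(1)$ of $\delta(\mathcal B)$. Therefore
\[
\rho\,\mathcal U\subseteq\mathcal C+o(1)\,\mathcal U.
\]
Comparing support functions, we get $(\rho/2)\,\mathcal U\subseteq\mathcal C$ for large $d$.

Let $\eta=\|\delta(\Phi_0)\|_1$. If $\eta=0$, we are done. Otherwise, there is a random $\Psi\in\mathcal B$ with
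\[
\E\,\delta(\Psi)=-\frac{\rho}{2\eta}\,\delta(\Phi_0).
\]
Let $\Phi$ be $\Psi$ with probability $2\eta/(\rho+2\eta)$ and $\Phi_0$ otherwise. Then $\E\,\delta(\Phi)=0$. Since $\eta=o(1)$ and $|\Pi|\leq2$, we also have $\E\,\Pi(\Phi)=\Pi(\Phi_0)+o(1)>\kappa$ for large $d$.
\end{proof}

\section{Balanced functions on Galois rings}\label{sec:balanced}

We now fix $d$ and a template $\Phi$. We also fix an odd integer $s>2^{2d+1}$, the ring $\cO$, and the space $W$ of Lemma~\ref{lem:sidon}. All of these depend only on $\mu$, while the exponent $h$ in $R=R_h$ remains free. In Section~\ref{sec:ratios} we reduce three-wise independence to one correlation for each ratio. In Section~\ref{sec:torus} we transfer the template to a torus. In Section~\ref{sec:cancel} we use it to cancel all the correlations except a number which is bounded independently of $h$.

\subsection{Correlations and ratios}\label{sec:ratios}

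\begin{defn}
A function $\phi\colon R\to\{0,1\}$ is \textit{balanced} if its average on every coset of $S$ is $\mu$. A \textit{ratio} is an element $t\in R$ such that $t$ and $1-t$ are units. Writing $\tilde\phi=\phi-\mu$, the \textit{correlation} of $\phi$ at $t$ is
\[
\beta_\phi(t)=\avg_{u,y\in R}\tilde\phi(u)\,\tilde\phi(u+y)\,\tilde\phi(u+ty).
\]
A set $A\subseteq R^r$ \textit{avoids} $t$ if there are no distinct $a_1,a_2,a_3\in A$ with $a_3-a_1=t(a_2-a_1)$.
\end{defn}

\begin{lem}\label{lem:lifting}
Let $\phi$ be a random balanced function, and let $A\subseteq R^r$ avoid every ratio $t$ with $\E\,\beta_\phi(t)\neq0$. Let $u\in R$ and $x\in R^r$ be uniform, with $\phi,u,x$ independent. Then the variables
\[
X_a=\phi(u+a\cdot x),\qquad a\in A,
\]
are three-wise independent bits of mean $\mu$. Moreover, $\E(X_a\mid x)=\mu$ for every $a\in A$.
\end{lem}

\begin{proof}
The last statement holds because $u$ is uniform and $\phi$ has average $\mu$. Fix $\phi$ and expand
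\[
\tilde\phi(u)=\sum_{\lambda\in R}\hat\phi_\lambda\,\psi(\lambda u).
\]
If $\lambda\in pR$, then $\psi(\lambda u)$ is constant on the cosets of $S$, and hence $\hat\phi_\lambda=0$. So, for distinct $a_1,\dots,a_j\in A$,
\begin{equation}\label{eq:relations}
\avg_{u,x}\prod_{i=1}^j\tilde\phi(u+a_i\cdot x)=\sum\hat\phi_{\lambda_1}\cdots\hat\phi_{\lambda_j},
\end{equation}
where the sum is over the tuples of units with $\sum\lambda_i=0$ and $\sum\lambda_ia_i=0$. For $j=1,2$ there are no such tuples.

A triple of units with sum zero can be written uniquely as $\lambda(t-1,-t,1)$, where $\lambda$ is a unit and $t$ is a ratio. The condition $\sum\lambda_ia_i=0$ then reads $a_3-a_1=t(a_2-a_1)$. By \eqref{eq:orth},
\[
\beta_\phi(t)=\sum_{\lambda\text{ unit}}\hat\phi_{\lambda(t-1)}\,\hat\phi_{-\lambda t}\,\hat\phi_{\lambda}.
\]
So for $j=3$ the right side of \eqref{eq:relations} is the sum of $\beta_\phi(t)$ over the ratios with $a_3-a_1=t(a_2-a_1)$. Its expectation is zero by hypothesis, and \eqref{eq:moments} holds.
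\end{proof}

\subsection{Templates on the torus}\label{sec:torus}

Let $\T=(\RR/\Z)^{2d}$, and let $D\colon\T\to V$ take the leading base-$p$ digit of each coordinate, that is,
\[
D(\theta)=\bigl(\lfloor p\theta_1\rfloor,\dots,\lfloor p\theta_{2d}\rfloor\bigr)\bmod p.
\]
Leading digits of linear forms over Galois rings are a well-known source of nonlinear codes (see \cite{HKC+94}). The map $D$ sends Haar measure to the uniform measure, and
\begin{equation}\label{eq:digit}
D(\theta+v/p)=D(\theta)+v\qquad\text{for every } v\in V.
\end{equation}
We consider the random function
\[
G=\Phi\circ D-\mu=\sum_{\chi\neq0}\hat\Phi(\chi)\,\e(\chi\cdot D/p).
\]

For $a\in\F_p$, the function $\e(a\lfloor p\theta\rfloor/p)$ on $\RR/\Z$ is multiplied by $\e(a/p)$ when $\theta$ increases by $1/p$. So its Fourier coefficients are supported on the integers congruent to $a$ modulo $p$. For $j\in\Z$, let $\gamma(j)$ be the $j$-th coefficient of the function with $a=\bar j$. The function with $a=0$ is constant, so $\gamma$ vanishes on the nonzero multiples of $p$. For $m\in\Z^{2d}$, with coordinates $m(1),\dots,m(2d)$, we obtain
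\begin{equation}\label{eq:Ghat}
\hat G(m)=
\begin{cases}
\hat\Phi(\bar m)\prod_{i}\gamma\bigl(m(i)\bigr)&\text{if }\bar m\neq0,\\
0&\text{if }\bar m=0.
\end{cases}
\end{equation}

For an integer $H\geq0$, let $K_H$ be the product Fej\'er kernel of degree $H$ on $\T$. It is an even probability density and a trigonometric polynomial, and $K_0=1$. For every triple $\bfm=(m_1,m_2,m_3)$ of vectors of $\Z^{2d}$ with sum zero, we set
\[
B_H(\bfm)=\E\prod_{j=1}^3\hat G(m_j)\hat K_H(m_j).
\]
For each $H$, only finitely many of these numbers are nonzero. The triple $\bfm$ is \textit{pure} if its three vectors are all supported on the first $d$ coordinates, or all on the last $d$. Otherwise it is \textit{mixed}. Let
\[
\Pi_H=\sum_{\bfm\text{ pure}}B_H(\bfm).
\]

\begin{lem}\label{lem:torus}
The following statements hold:
\begin{enumerate}
\item if $B_H(\bfm)\neq0$, then $\bar m_2$ and $\bar m_3$ are linearly independent, and every nonzero coordinate of $m_1,m_2,m_3$ is prime to $p$;
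\item the numbers $\Pi_H$ are real, $\Pi_0=0$, and $\Pi_H>\kappa$ for large $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_H(\bfm)\neq0$. By \eqref{eq:Ghat}, the reduction $\bar\bfm$ belongs to $\Delta$, no coordinate is a nonzero multiple of $p$, and $B_H(\bfm)$ is a multiple of $\E\,b_\Phi(\bar\bfm)$. Since $\E\,\delta(\Phi)=0$, the triple $\bar\bfm$ is not degenerate. This proves (1).

The centered marginals of $G$ on the two halves of $\T$ are $\Phi_1\circ D$ and $\Phi_2\circ D$. Hence
\[
\Pi_H=\sum_{j=1}^2\E\int_\T\bigl((\Phi_j\circ D)*K_H\bigr)^3.
\]
This is real, and it is zero for $H=0$. The convolutions are bounded by $1$ and converge to $\Phi_j\circ D$ in $L^1$. By \eqref{eq:marginals}, $\Pi_H$ tends to $\E\,\Pi(\Phi)>\kappa$.
\end{proof}

\subsection{Cancellation of the correlations}\label{sec:cancel}

Fix a representative in $\cO$ for each element of $W$. Given $H$, we make the following independent random choices:
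\begin{enumerate}
\item the template $\Phi$;
\item a uniform ordered basis of $W$, with representatives $\omega_1,\dots,\omega_{2d}\in\cO$;
\item two uniform elements $\sigma_1,\sigma_2$ of $1+pR$;
\item a uniform point $\theta\in\T$;
\item for each coset $u+S$, a point $\xi_{u+S}\in\T$ with density $K_H$.
\end{enumerate}
Let $\alpha_i=\sigma_1\omega_i$ for $i\leq d$ and $\alpha_i=\sigma_2\omega_i$ for $i>d$. We define a group homomorphism $\Lambda\colon R\to\T$ by
\[
\Lambda(u)=\bigl(c(\alpha_1u)/p^h,\dots,c(\alpha_{2d}u)/p^h\bigr),
\]
and a random function $\phi_H\colon R\to\{0,1\}$ by
\begin{equation}\label{eq:phi}
\phi_H(u)=\Phi\Bigl(D\bigl(\theta+\Lambda(u)+\xi_{u+S}\bigr)\Bigr).
\end{equation}
For $m\in\Z^{2d}$, we write
\[
\omega'(m)=\sum_{i\leq d}m(i)\omega_i,\qquad
\omega''(m)=\sum_{i>d}m(i)\omega_i,\qquad
\lambda(m)=\sigma_1\omega'(m)+\sigma_2\omega''(m).
\]
Then
\begin{equation}\label{eq:character}
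\e\bigl(m\cdot\Lambda(u)\bigr)=\psi\bigl(\lambda(m)u\bigr).
\end{equation}
The reduction of $\lambda(m)$ modulo $p$ does not depend on $\sigma_1,\sigma_2$. It is the image of $\bar m$ under a uniformly random linear isomorphism $V\to W$.

\begin{lem}\label{lem:isbalanced}
The function $\phi_H$ is always balanced.
\end{lem}

\begin{proof}
Since $pS=0$, we have $\Lambda(y)=v(y)/p$ for $y\in S$, where $v\colon S\to V$ is linear. If $v$ were not surjective, there would be $m$ with $\bar m\neq0$ such that the character \eqref{eq:character} is trivial on $S$. This contradicts \eqref{eq:orth}, because $\lambda(m)$ is a unit. By \eqref{eq:digit}, as $u$ runs over a coset of $S$, the argument of $\Phi$ in \eqref{eq:phi} takes each value of $V$ equally often.
\end{proof}

Let $\Gamma_H\subset\cO^2$ be the set of the pairs
\[
\bigl(\omega'(m_2)+\omega''(m_2),\ \omega'(m_3)+\omega''(m_3)\bigr),
\]
as $\bfm$ runs over the pure triples with $B_H(\bfm)\neq0$ and the basis runs over all ordered bases of $W$. This set is finite and does not depend on $h$. By Lemma~\ref{lem:torus}, the entries of its pairs are nonzero. The set $\Gamma_0$ is empty. A ratio $t$ is \textit{exceptional} for a set $\Gamma\subset\cO^2$ if $g+tg'=0$ in $R$ for some $(g,g')\in\Gamma$.

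For a ratio $t$, let $\nu(t)$ be the probability that $w+\bar tw'=0$, where $(w,w')$ is a uniform pair of linearly independent vectors of $W$. This number does not depend on $H$.

\begin{prop}\label{prop:formula}
If the ratio $t$ is not exceptional for $\Gamma_H$, then
\[
\E\,\beta_{\phi_H}(t)=\frac{q}{|R|}\,\nu(t)\,(\kappa-\Pi_H).
\]
\end{prop}

\begin{proof}
For a triple $\bfm$, let $\zeta(\bfm)=\lambda(m_2)+t\lambda(m_3)$. For $\bfchi\in\Delta$, define $\zeta(\bfchi)$ by means of any integer lift; it is well defined modulo $pR$. Fix the basis and $\sigma_1,\sigma_2$, and consider the expectation of
\[
\tilde\phi_H(u)\,\tilde\phi_H(u+y)\,\tilde\phi_H(u+ty)
\]
over the remaining choices.

If $y\notin S$, the three points lie in distinct cosets of $S$, because $t$ and $1-t$ are units. Averaging over the three independent points $\xi$ replaces each copy of $G$ by $G*K_H$. Averaging over $\theta$ and $\Phi$, and using \eqref{eq:character}, we obtain
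\begin{equation}\label{eq:distinct}
\sum_{\bfm}B_H(\bfm)\,\psi\bigl(\zeta(\bfm)y\bigr).
\end{equation}
If $y\in S$, the three points share the same $\xi$. By \eqref{eq:digit}, the expectation is a three-point autocorrelation of $\Phi-\mu$ on $V$, namely
\begin{equation}\label{eq:same}
\sum_{\bfchi\in\Delta}\E\,b_\Phi(\bfchi)\,\psi\bigl(\zeta(\bfchi)y\bigr).
\end{equation}
To average over $y$, we average \eqref{eq:distinct} over all of $R$ and then correct the $q$ terms with $y\in S$. By \eqref{eq:orth}, taking also the expectation over the basis and $\sigma_1,\sigma_2$, we get
\begin{align*}
\E\,\beta_{\phi_H}(t)={}&\sum_{\bfm}B_H(\bfm)\,\PP\bigl(\zeta(\bfm)=0\bigr)\\
&+\frac q{|R|}\Bigl(\sum_{\bfchi\in\Delta}\E\,b_\Phi(\bfchi)\,\PP\bigl(\zeta(\bfchi)\in pR\bigr)
-\sum_{\bfm}B_H(\bfm)\,\PP\bigl(\zeta(\bfm)\in pR\bigr)\Bigr).
\end{align*}
In every nonzero term the second and third vectors are independent modulo $p$, by Definition~\ref{def:template} and Lemma~\ref{lem:torus}. So all the probabilities that matter in the second line equal $\nu(t)$. By \eqref{eq:total},
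\begin{equation}\label{eq:middle}
\E\,\beta_{\phi_H}(t)=\sum_{\bfm}B_H(\bfm)\,\PP\bigl(\zeta(\bfm)=0\bigr)
+\frac q{|R|}\,\nu(t)\Bigl(\kappa-\sum_{\bfm}B_H(\bfm)\Bigr).
\end{equation}

It remains to compute $\PP(\zeta(\bfm)=0)$ when $B_H(\bfm)\neq0$. If $\bfm$ is pure, then $\zeta(\bfm)=\sigma_j(g+tg')$ for some $j$ and some $(g,g')\in\Gamma_H$. This is never zero, since $t$ is not exceptional.

Let $\bfm$ be mixed. With probability $\nu(t)$, the basis is such that $\zeta(\bfm)\in pR$, and otherwise $\zeta(\bfm)\neq0$. Fix a basis of the first kind. Since $\bar m_2$ and $\bar m_3$ are independent, we have $\bar t\notin\F_p$. Write
\[
\zeta(\bfm)=\sigma_1\zeta'+\sigma_2\zeta'',\qquad
\zeta'=\omega'(m_2)+t\omega'(m_3),\qquad
\zeta''=\omega''(m_2)+t\omega''(m_3).
\]
We claim that $\zeta'$ or $\zeta''$ is a unit. If not, the reductions of $\omega'(m_3)$ and $\omega''(m_3)$ both belong to $\{w\in W:\bar tw\in W\}$, which has dimension at most $1$ by Lemma~\ref{lem:sidon}. They also belong to complementary subspaces of $W$. So one of them is zero, say that of $\omega''(m_3)$. As $\zeta''$ is not a unit, the reduction of $\omega''(m_2)$ is zero too. Thus the last $d$ coordinates of $m_2$ and $m_3$ are divisible by $p$, and by Lemma~\ref{lem:torus} they vanish. The same holds for $m_1=-m_2-m_3$, so $\bfm$ is pure. This contradiction proves the claim.

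Since $\sigma_1$ and $\sigma_2$ are independent and uniform on $1+pR$, the claim shows that $\zeta(\bfm)$ is uniform on $pR$, which has $|R|/q$ elements. Hence, for a mixed triple,
\[
\PP\bigl(\zeta(\bfm)=0\bigr)=\frac q{|R|}\,\nu(t).
\]
The mixed triples therefore cancel in \eqref{eq:middle}, and what remains is the stated formula.
\end{proof}

\begin{thm}\label{thm:cancel}
There is a finite set $\Gamma$ of pairs of nonzero elements of $\cO$ with the following property. For every $h\geq2$ there is a random balanced function $\phi$ on $R=R_h$ such that
\[
\E\,\beta_\phi(t)=0
\]
for every ratio $t$ which is not exceptional for $\Gamma$. Moreover, the law of $\phi$ can be chosen with rational probabilities and with support of size at most $|R|$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:torus}, we can fix $H$ with $\Pi_H>\kappa$. Let $\Gamma=\Gamma_H$. Let $\phi$ be $\phi_H$ with probability $\kappa/\Pi_H$ and $\phi_0$ otherwise. It is balanced by Lemma~\ref{lem:isbalanced}. Since
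\[
\frac{\kappa}{\Pi_H}(\kappa-\Pi_H)+\Bigl(1-\frac{\kappa}{\Pi_H}\Bigr)\kappa=0,
\]
the first statement follows from Proposition~\ref{prop:formula}.

For the second we reduce the support by linear programming, as in \cite{KM94}. There are finitely many balanced functions and fewer than $|R|$ ratios. The laws with the required property thus form a nonempty polytope, defined by nonnegativity and by at most $|R|$ linear equations with rational coefficients. Any vertex is rational and has at most $|R|$ nonzero coordinates.
\end{proof}

\section{Estimates of the size}\label{sec:size}

The exceptional ratios come from finitely many real numbers, which do not depend on $h$. In Section~\ref{sec:sphere} we use this to find large sets avoiding them. The main theorem follows in Section~\ref{sec:upper}, where we also indicate the cases that remain open.

\subsection{Points on a sphere}\label{sec:sphere}

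The following is the argument of \cite{Beh46}, with the integers replaced by the real ring $\cO$. Let $\Gamma$ be as in Theorem~\ref{thm:cancel}.

\begin{lem}\label{lem:behrend}
There are constants $M,C_0\geq2$, depending only on $\mu$, with the following property. Let $p^h\geq2M$ and $L=\lfloor p^h/M\rfloor$. For every $r\geq3$ there is a set $A\subseteq R^r$ which avoids all the ratios exceptional for $\Gamma$ and satisfies
\[
|A|\geq\frac{L^{s(r-2)}}{(3C_0r)^s}.
\]
\end{lem}

\begin{proof}
For $g\in\cO$, let $\|g\|$ be the largest absolute value of its coordinates in the basis $1,\vartheta,\dots,\vartheta^{s-1}$. Choose $C_0$ such that $\|gg'\|\leq C_0\|g\|\|g'\|$ for all $g,g'\in\cO$. Then choose $M$ such that $C_0(\|g\|+\|g'\|)\leq M$ for all $(g,g')\in\Gamma$.

Consider the $L^{sr}$ vectors $a\in\cO^r$ whose entries have all their coordinates in $\{0,\dots,L-1\}$. They are distinct modulo $p^h$. Since $\|a\cdot a\|\leq C_0rL^2$, the element $a\cdot a\in\cO$ takes at most $(3C_0rL^2)^s$ values on them. Let $A$ be a largest subset on which it is constant. Then $A$ has the required size, and it lies on a Euclidean sphere of $\RR^r$.

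Suppose that distinct $a_1,a_2,a_3\in A$ satisfy $a_3-a_1=t(a_2-a_1)$ in $R^r$, where $g+tg'=0$ in $R$ and $(g,g')\in\Gamma$. Then
\[
g(a_2-a_1)+g'(a_3-a_1)\equiv0\pmod{p^h}.
\]
Every entry of the left side has norm smaller than $ML\leq p^h$, so the left side is zero in $\cO^r$. Since $g'\neq0$, the three points are collinear in $\RR^r$. This is impossible for three distinct points of a sphere.
\end{proof}

\subsection{The upper bounds}\label{sec:upper}

\begin{thm}\label{thm:main}
Let $\mu\in(0,1)$ be a rational number whose denominator is a prime power. Then the following statements hold:
\begin{enumerate}
\item there is $C=C(\mu)$ such that $2n\leq N_3(n,\mu)\leq n\exp(C\sqrt{\log n})$ for every $n\geq3$;
\item for every $\varepsilon>0$ there is $C=C(\mu,\varepsilon)$ such that $U_3(n,\mu)\leq Cn^{1+\varepsilon}$ for every $n\geq3$.
\end{enumerate}
\end{thm}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. For $\mu=1/2$, the values of a uniform affine function at $n$ points of $\F_2^r$ give a uniform space with fewer than $4n$ points. Replacing every bit by its complement, we may assume that $\mu<1/2$. It is enough to consider large $n$.

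Given $h\geq 2$ with $p^h\geq2M$, let $L$ be as in Lemma~\ref{lem:behrend}. Let $r\geq3$ be the least integer such that $L^{s(r-2)}\geq n(3C_0r)^s$. By minimality,
\begin{equation}\label{eq:minimal}
L^{s(r-3)}\leq n(3C_0r)^s.
\end{equation}
Apply Lemma~\ref{lem:lifting} to the function of Theorem~\ref{thm:cancel} and the set of Lemma~\ref{lem:behrend}. We get at least $n$ three-wise independent bits of mean $\mu$, which are functions of $(\phi,u,x)$. Note that $|R|=p^{hs}\leq(2ML)^s$.

For (1), take $h=\lceil\sqrt{\log n}\,\rceil$. Then $\log L$ has order $\sqrt{\log n}$, and $r=O(\sqrt{\log n})$. By \eqref{eq:minimal}, the number of values of $(\phi,u,x)$ is at most
\[
|R|^{r+2}\leq n\,(2M)^{s(r+2)}L^{5s}(3C_0r)^s=n\exp\bigl(O(\sqrt{\log n})\bigr).
\]

For (2), fix $h$ so large that $2M\leq L^{\varepsilon/2}$. Then $r=O(\log n)$. The law of $\phi$ has rational probabilities and does not depend on $n$. So $\phi$ is a function of a uniform variable on a set whose size $Q$ does not depend on $n$. We obtain a uniform space of size
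\[
Q\,|R|^{r+1}\leq Q\,L^{s(r+1)(1+\varepsilon/2)}
\leq Q\bigl(nL^{4s}(3C_0r)^s\bigr)^{1+\varepsilon/2}=O(n^{1+\varepsilon}).\qedhere
\]
\end{proof}

\begin{rem}
For fixed $\mu$ and $\varepsilon$, the uniform space in (2) can be listed deterministically in time polynomial in $n$. The law of $\phi$ is a fixed finite object, and the set $A$ is found by enumerating the vectors in the proof of Lemma~\ref{lem:behrend}.
\end{rem}

Almost all of the randomness lies in the vector $x$, and this part can be shared between different means.

\begin{cor}\label{cor:several}
Let $\mathcal M\subset(0,1)$ be a finite set of rational numbers whose denominators are prime powers. There is a constant $C$ such that, for all $n\geq3$ and $\mu_1,\dots,\mu_n\in\mathcal M$, there are three-wise independent bits with these means on a space with at most $n\exp(C\sqrt{\log n})$ points.
\end{cor}

\begin{proof}
For each $\mu\in\mathcal M$, the proof of Theorem~\ref{thm:main} gives $n$ bits of mean $\mu$ as functions of two independent variables $x_\mu$ and $y_\mu$. Here $y_\mu=(\phi,u)$, or $y_\mu$ is the constant term of the affine function if $\mu=1/2$. The variable $x_\mu$ takes at most $n\exp(O(\sqrt{\log n}))$ values, the variable $y_\mu$ takes at most $\exp(O(\sqrt{\log n}))$ values, and every bit has conditional mean $\mu$ given $x_\mu$.

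Realize all the $x_\mu$ as step functions of one uniform point of $[0,1]$, with one interval for each value. The number of joint values is then at most the sum of the individual numbers. Take the $y_\mu$ independent of this point and of each other. The resulting space has the required size. We choose the $i$-th bit from the family of mean $\mu_i$, without repetitions.

Condition \eqref{eq:moments} holds when all the indices in $I$ belong to one family. Otherwise, since $|I|\leq3$, some family contributes exactly one factor. Given all the $x_\mu$, this factor has mean zero and is independent of the others. So \eqref{eq:moments} holds in this case too.
\end{proof}

We close with the limits of the method. It does not decide whether $N_3(n,\mu)=O(n)$ for some $\mu\neq1/2$. The hypothesis on the denominator is needed for balanced functions to exist, so a mean such as $1/6$ is not covered. Nor does the method give uniform variables with three values. Indeed, if $\Phi-\mu$ is replaced by a function of average zero with values in the cube roots of unity, then $\kappa$ is replaced by $1$, while
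\[
\bigl|\avg\Phi_1^3+\avg\Phi_2^3\bigr|\leq\avg|\Phi_1|^2+\avg|\Phi_2|^2\leq1.
\]
So the strict inequality of Definition~\ref{def:template} cannot hold. We do not know whether ternary orthogonal arrays of strength three with $n$ columns can have $n^{1+o(1)}$ rows.

\begin{thebibliography}{CGH+85}

\bibitem[ABI86]{ABI86}
N.~Alon, L.~Babai, and A.~Itai, \emph{A fast and simple randomized parallel algorithm for the maximal independent set problem}, J. Algorithms \textbf{7} (1986), 567--583.

\bibitem[BCC+17]{BCC+17}
J.~Blasiak, T.~Church, H.~Cohn, J.~A.~Grochow, E.~Naslund, W.~F.~Sawin, and C.~Umans, \emph{On cap sets and the group-theoretic approach to matrix multiplication}, Discrete Anal. (2017), Paper No.~3.

\bibitem[Beh46]{Beh46}
F.~A.~Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

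\bibitem[BSZ17]{BSZ17}
C.~Bachoc, O.~Serra, and G.~Z\'emor, \emph{An analogue of Vosper's theorem for extension fields}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 423--452.

\bibitem[CGH+85]{CGH+85}
B.~Chor, O.~Goldreich, J.~H{\aa}stad, J.~Friedman, S.~Rudich, and R.~Smolensky, \emph{The bit extraction problem or $t$-resilient functions}, Proc. 26th IEEE Symposium on Foundations of Computer Science, 1985, pp.~396--407.

\bibitem[CLP17]{CLP17}
E.~Croot, V.~F.~Lev, and P.~P.~Pach, \emph{Progression-free sets in $\Z_4^n$ are exponentially small}, Ann. of Math. (2) \textbf{185} (2017), 331--337.

\bibitem[Ede04]{Ede04}
Y.~Edel, \emph{Extensions of generalized product caps}, Des. Codes Cryptogr. \textbf{31} (2004), 5--14.

\bibitem[EG17]{EG17}
J.~S.~Ellenberg and D.~Gijswijt, \emph{On large subsets of $\F_q^n$ with no three-term arithmetic progression}, Ann. of Math. (2) \textbf{185} (2017), 339--343.

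\bibitem[HKC+94]{HKC+94}
A.~R.~Hammons, P.~V.~Kumar, A.~R.~Calderbank, N.~J.~A.~Sloane, and P.~Sol\'e, \emph{The $\Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes}, IEEE Trans. Inform. Theory \textbf{40} (1994), 301--319.

\bibitem[KM94]{KM94}
D.~Koller and N.~Megiddo, \emph{Constructing small sample spaces satisfying given constraints}, SIAM J. Discrete Math. \textbf{7} (1994), 260--274.

\bibitem[KM97]{KM97}
H.~Karloff and Y.~Mansour, \emph{On construction of $k$-wise independent random variables}, Combinatorica \textbf{17} (1997), 91--107.

\bibitem[Rao47]{Rao47}
C.~R.~Rao, \emph{Factorial experiments derivable from combinatorial arrangements of arrays}, Suppl. J. Roy. Statist. Soc. \textbf{9} (1947), 128--139.

\bibitem[RRT18]{RRT18}
R.~M.~Roth, N.~Raviv, and I.~Tamo, \emph{Construction of Sidon spaces with applications to coding}, IEEE Trans. Inform. Theory \textbf{64} (2018), 4412--4422.

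\end{thebibliography}

\end{document}
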